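\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Law}{\mathscr{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\lto}{\rightsquigarrow}
\DeclareMathOperator{\diam}{diam}

\title{Subcritical contact processes seen from the edge:\\
Unbounded range and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
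\maketitle

\begin{abstract}
For every subcritical contact process on $\Z$ whose infection rates have a finite first moment, we prove that the configuration seen from the edge converges to the quasi-stationary distribution exponentially fast, uniformly in the initial set. We determine the windows on which convergence holds in total variation and, for exponentially growing windows, the exact exponent in terms of a spectral gap. In any dimension, for any summable rates and any initial set, we approximate the surviving families in total variation by independent quasi-stationary ones.
\end{abstract}

\section{Introduction}

In the contact process on $\Z^d$, each infected site $x$ recovers at rate $1$ and transmits the infection to a site $y$ at rate $a(y-x)$. We assume that $a(0)=0$, that $b:=\sum_x a(x)<\infty$, and that the support of $a$ generates the group $\Z^d$. The classical model has $a(x)=\lambda\I\{|x|=1\}$. Write $\eta^A_t$ for the infected set at time $t$ when the initial set is $A$, and $\tau^A$ for the extinction time. The superscript $0$ stands for $\{0\}$, and a superscript $\mu$ for a random initial set with law $\mu$.

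The function $m(t)=\E|\eta^0_t|$ is submultiplicative, so
\[
\alpha=-\lim_{t\to\infty}\tfrac1t\log m(t)
\]
exists. We assume throughout that the process is \emph{subcritical}, meaning that $\alpha>0$. For rates $a=\lambda a_0$, this holds for every $\lambda$ below the survival threshold \cite{BG,AJ}. When $d=1$ and $A$ is bounded above, the process \emph{seen from the edge} is
\[
\zeta^A_t=\eta^A_t-\max\eta^A_t,\qquad t<\tau^A .
\]

For the nearest-neighbor model at or above criticality, the process seen from the edge converges to an invariant measure, by work of Durrett~\cite{Du}, Galves and Presutti~\cite{GP}, and Cox, Durrett and Schinazi~\cite{CDS}. Below criticality there is no invariant measure on non-empty configurations \cite{Sch,ASS}. Andjel, Ezanno, Groisman and Rolla~\cite{AEGR} proved that $\zeta^A_t$ still converges for every infinite $A$, the limit being a quasi-stationary distribution $\nu$ carried by finite sets. Their proof gives convergence in total variation on the window $[-t,0]$, with no rate. The corresponding theorem for oriented percolation is due to Andjel~\cite{An}.

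The closest later results also concern nearest-neighbor rates. Deshayes and Rolla~\cite{DR} started the process from all of $\Z^d$ and showed that, on the scale $e^{\alpha t/d}$, the infected regions converge to a Poisson process with independent marks of law $\nu$. Arrejor\'ia, Groisman and Rolla~\cite{AGR} proved that $\nu$ is the only quasi-stationary distribution, through a limit theorem which is uniform over finite initial sets; see \cite{GRT} for other models. The limit theorems of \cite{AEGR,DR,AGR} come without rates. They rest on break points, whose construction needs a linear bound on the speed of the infection. For general summable rates, the Yaglom limit from a fixed finite set was obtained by Sturm and Swart~\cite{SS}.

Here we replace the nearest-neighbor assumption of \cite{AEGR} by a first moment condition, and we find how fast, and how far behind the edge, the convergence takes place.

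Let $\Lambda$ be the space of finite non-empty subsets of $\Z^d$ modulo translations, and let $\cl B$ be the class of $B$. Functions on $\Lambda$ are regarded as translation-invariant functions of finite sets which vanish at $\emptyset$. Set $P_tf(B)=\E f(\eta^B_t)$. For functions, measures and matrices on $\Lambda$ we use the norms
\[
\|f\|=\sup_B\frac{|f(B)|}{|B|^2},\qquad
\|\mu\|=\sum_B|\mu(B)|\,|B|^2,\qquad
\|Q\|=\sup_B\frac{\|Q(B,\cdot)\|}{|B|^2}.
\]
Total variation distance is always written $\|\cdot\|_{\TV}$. The constants $c,C\in(0,\infty)$ depend only on $a$.

\begin{proposition}\label{prop:gap}
There are a probability measure $\nu$ and a function $h$ on $\Lambda$, both strictly positive and of finite norm, such that $\nu h=1$, $\nu P_t=e^{-\alpha t}\nu$ and $P_th=e^{-\alpha t}h$. Moreover, there is $\gamma\in(0,\alpha]$ such that
\[
\varepsilon(t):=\|e^{\alpha t}P_t-h\nu\|=e^{-\gamma t+o(t)},
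\]
where $h\nu$ is the matrix with entries $h(B)\nu(B')$.
\end{proposition}

The pair $(\nu,h)$ is known from \cite{SS,AEGR}. What we add is the \emph{spectral gap} $\gamma$. Our error bounds involve
\[
\delta(t):=\varepsilon(t)+\int_0^te^{-\alpha s}\varepsilon(t-s)\dd s=e^{-\gamma t+o(t)} .
\]
For $d=1$, let $\nu_r$ be the law of $(B-\max B)\cap[-r,0]$ when $B$ has law $\nu$. The following is the main result.

\begin{theorem}\label{thm:edge}
Let $d=1$ and $\sum_x|x|a(x)<\infty$. For every non-empty $A\subseteq\Z$ bounded above, and all $t,r\ge0$,
\begin{equation}\label{eq:main}
\big\|\Law\big(\zeta^A_t\cap[-r,0]\,\big|\,\tau^A>t\big)-\nu_r\big\|_{\TV}
\le C\big(\delta(t)+re^{-\alpha t}\big).
\end{equation}
Let $\Delta(t,r)$ be the supremum of the left-hand side over infinite $A$. Then $\Delta(t,r_t)\to0$ if and only if $r_t=o(e^{\alpha t})$, and for every $\kappa>0$,
\begin{equation}\label{eq:exponent}
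\lim_{t\to\infty}\tfrac1t\log\Delta(t,e^{\kappa t})=-\min\{\gamma,(\alpha-\kappa)^+\}.
\end{equation}
\end{theorem}

For infinite $A$ the conditioning is void, so \eqref{eq:main} contains the main theorem of \cite{AEGR}. For symmetric rates the moment condition cannot be weakened, since without it the process started from a half-line has no rightmost point. We do not compute $\gamma$, and we do not know whether it always equals $\alpha$.

The second theorem describes all the surviving families, in any dimension and with no moment condition. Given distinct sites $x_1,x_2,\dots$, let $A_k=\{x_1,\dots,x_k\}$, $A_0=\emptyset$, and
\[
\xi^k_t=\eta^{A_k}_t\setminus\eta^{A_{k-1}}_t,\qquad
p_k=e^{-\alpha t}\big(h(A_k)-h(A_{k-1})\big),
\]
all processes being built on one graphical construction. The \emph{layer} $\xi^k_t$ consists of the sites whose first ancestor in the list is $x_k$. The function $h(B)=\lim_te^{\alpha t}\Pb(\tau^B>t)$ is increasing and subadditive, and $h(\{0\})\le\nu h=1$. Hence $0\le p_k\le e^{-\alpha t}$.

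\begin{theorem}\label{thm:product}
For all $d\ge1$, $t\ge0$, $n\ge1$ and distinct $x_1,\dots,x_n\in\Z^d$,
\[
\Big\|\Law\big(\cl{\xi^1_t},\dots,\cl{\xi^n_t}\big)-\bigotimes_{k=1}^n\pi_k\Big\|_{\TV}
\le C\,ne^{-\alpha t}\,\delta(t),
\]
where $\pi_k$ equals $p_k\nu$ on $\Lambda$ and gives mass $1-p_k$ to $\emptyset$.
\end{theorem}

We draw two consequences. The first extends the one-dimensional Poisson limit of \cite{DR} to arbitrary, possibly very irregular, initial sets, with $h$ serving as the spatial coordinate. The second identifies the domain of attraction of $\nu$.

\begin{corollary}\label{cor:poisson}
In the setting of Theorem~\ref{thm:edge}, let $A$ be infinite; it may depend on $t$. Cut $\eta^A_t$ at every gap longer than $t^3$, and call the pieces $D_1,D_2,\dots$ from right to left. As $t\to\infty$,
\[
\Big(e^{-\alpha t}h\big(A\cap[\max D_i,\infty)\big),\ \cl{D_i}\Big)_{i\ge1}
\]
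converges in finite-dimensional distributions to the points of a rate-one Poisson process on $(0,\infty)$, carrying independent marks of law $\nu$.
\end{corollary}

\begin{corollary}\label{cor:domain}
Let $d\ge1$, let $\mu$ be a probability measure on $\Lambda$, and let $N$ be the cardinality of a set with law $\mu$. Then $\Law(\cl{\eta^\mu_t}\,|\,\tau^\mu>t)\to\nu$ if and only if $y\,\Pb(N>y)=o(\E[N\wedge y])$ as $y\to\infty$.
\end{corollary}

The theorems and corollaries are proved in Section~\ref{sec:main}, and Proposition~\ref{prop:gap} in Section~\ref{sec:gap}. Following \cite{AEGR}, we look at the descendants of the first site whose infection survives. The obstacle pointed out there is that the extinction of all earlier sites biases these descendants. Instead of searching for a break point, we freeze the infection of the earlier sites and treat it as a perturbation of the dynamics. The perturbation acts at time $s$ only if two families are alive, which costs $e^{-2\alpha s}$, and its effect is then damped by the spectral gap. The resulting error is bounded by an increasing function of the earlier infection, so the FKG inequality takes care of the conditioning.

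\section{The infection started from an arbitrary set}\label{sec:main}

Subsection~\ref{sec:graphical} fixes the graphical construction. In Subsection~\ref{sec:layers} we state three estimates on the layers and deduce \eqref{eq:main} and Theorem~\ref{thm:product}. These estimates are proved in Subsection~\ref{sec:estimates}. Subsection~\ref{sec:lower} completes the proof of Theorem~\ref{thm:edge}, and Subsection~\ref{sec:cor} treats the corollaries.

Besides Proposition~\ref{prop:gap}, we borrow the next lemma from Section~\ref{sec:gap}. Let $m_q(t)=\E|\eta^0_t|^q$.

\begin{lemma}\label{lem:facts}
For all $t\ge0$,
\begin{equation}\label{eq:facts}
m(t)\le m_2(t)\le m_3(t)\le Ce^{-\alpha t},\quad
\Pb(|\eta^0_t|=1)\ge ce^{-\alpha t},\quad
\delta(t)\ge c(1+t)e^{-\alpha t}.
\end{equation}
If $\gamma<\alpha$, there is a complex measure $\chi$ on $\Lambda$, of finite norm and not a multiple of $\nu$, such that $\inf_{t\ge0}e^{(\alpha+\gamma)t}\|P_tf\|>0$ for every bounded $f$ with $\nu f=0$ and $\chi f\ne0$.
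\end{lemma}

\subsection{Graphical construction and FKG inequality}\label{sec:graphical}

A graphical construction $\omega$ consists of independent Poisson processes of \emph{marks}: recoveries at rate $1$ at each site, and arrows $x\to y$ at rate $a(y-x)$. An \emph{open path} on $[s,t]$ is a right-continuous map $\Gamma:[s,t]\to\Z^d$ with finitely many jumps, each along an arrow, and with no recovery at $(\Gamma(s'),s')$ for $s'\in(s,t]$. We write $(x,s)\lto(y,t)$ if an open path joins these points. Then $\eta^A_t=\{y:(x,0)\lto(y,t)\text{ for some }x\in A\}$.

Reversing time and arrows shows that $\{x:(x,t-s)\lto(u,t)\}$, $0\le s\le t$, is a version of the process $u-\eta^0_s$. In particular, for every $A$ and $u$,
\begin{equation}\label{eq:density}
\Pb(u\in\eta^A_t)\le\Pb(\tau^0>t)\le m(t).
\end{equation}
The size $|\eta^0_t|$ is dominated by a Yule process of rate $b$, so all its moments are locally bounded in $t$.

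A function of $\omega$ is \emph{increasing} if it does not decrease when arrows are added or recoveries are removed.

\begin{theorem*}[FKG inequality, {\cite[Theorem 20.4]{LP}}]
If $F$ and $G$ are increasing and square integrable, then $\E[FG]\ge\E F\,\E G$.
\end{theorem*}

By truncation, $\E[F;H]\le\E F\cdot\Pb(H)$ for every increasing $F\ge0$ and every decreasing event $H$.

\subsection{Layers and the first survivor}\label{sec:layers}

Fix $t$ and a finite or infinite set $A=\{x_1,x_2,\dots\}$. The index $k$ ranges over the integers with $1\le k\le|A|$. The following is a form of the standard procedure of exploring clusters one after another.

\begin{lemma}\label{lem:layers}
Let $\omega_1,\omega_2,\dots$ be independent graphical constructions. Define recursively $\xi^k_s$ as the set of endpoints of $\omega_k$-open paths $\Gamma$ on $[0,s]$ such that $\Gamma(0)=x_k$ and $\Gamma(s')\notin\bigcup_{j<k}\xi^j_{s'}$ for all $s'\le s$. These processes have the same joint law as the layers.
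\end{lemma}

\begin{proof}
Fix $n$, and give color $k$ to the sites of the $k$-th set, $k\le n$. In both constructions the coloring is a non-explosive Markov chain with the following transitions. A colored site loses its color at rate $1$. A site $x$ of color $k$ gives this color to $y$ at rate $a(y-x)$, provided that $y$ is uncolored or has a larger color. The initial states also agree.
\end{proof}

Unless otherwise stated we use this construction, with $\eta^{A_k}_s=\bigcup_{j\le k}\xi^j_s$ and $\eta^A_s=\bigcup_j\xi^j_s$. Let $\G_k=\sigma(\omega_1,\dots,\omega_k)$, and let $\tilde\eta^k$ be the contact process started from $\{x_k\}$ in $\omega_k$. The processes $\tilde\eta^k$ are independent, and $\xi^k_s\subseteq\tilde\eta^k_s$. Define
\[
K=\min\{k:\xi^k_t\ne\emptyset\},\qquad\min\emptyset=\infty .
\]
Thus $\{K<\infty\}=\{\tau^A>t\}$ and $\{K\ge k\}=\{\eta^{A_{k-1}}_t=\emptyset\}\in\G_{k-1}$. The deviation of the $k$-th layer from quasi-equilibrium is the random signed measure
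\[
\sigma_k(B)=\Pb\big(\cl{\xi^k_t}=B\,\big|\,\G_{k-1}\big)-\nu(B)\,\Pb\big(\xi^k_t\ne\emptyset\,\big|\,\G_{k-1}\big),\qquad B\in\Lambda .
\]

The three lemmas below hold in any dimension, with no moment condition. The first says that a surviving layer has approximately the law $\nu$, even if all earlier layers are required to die. The second gives the mean size of a layer. The third says that the final state of the earlier layers has little effect on this mean. Write $\bar n=\sum_B\nu(B)|B|\ge1$ and $\F_k=\sigma(\xi^1_t,\dots,\xi^k_t)\subseteq\G_k$.

\begin{lemma}\label{lem:shape}
We have $\E\|\sigma_k\|\le Ce^{-\alpha t}\delta(t)$ and
$\E[\|\sigma_k\|;K\ge k]\le Ce^{-\alpha t}\delta(t)\,\Pb(K\ge k)$.
\end{lemma}

\begin{lemma}\label{lem:mean}
We have
\[
\big|\E|\xi^k_t|-\bar np_k\big|\le e^{-\alpha t}\varepsilon(t),\qquad
p_k\ge ce^{-\alpha t},\qquad
\Pb(K=k)\ge ce^{-\alpha t}\,\Pb(K\ge k).
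\]
\end{lemma}

\begin{lemma}\label{lem:cov}
We have $\E\Big|\E\big[|\xi^k_t|\,\big|\,\F_{k-1}\big]-\E|\xi^k_t|\Big|\le C(1+t)e^{-2\alpha t}$.
\end{lemma}

Summing the last inequality of Lemma~\ref{lem:mean} gives
\begin{equation}\label{eq:sum}
\sum_k\Pb(K\ge k)\le Ce^{\alpha t}\,\Pb(K<\infty).
\end{equation}
Also $\Pb(K=k,\cl{\xi^k_t}=B)-\nu(B)\Pb(K=k)=\E[\sigma_k(B);K\ge k]$. Lemma~\ref{lem:shape} and \eqref{eq:sum} therefore yield
\begin{equation}\label{eq:first}
\big\|\Law\big(\cl{\xi^K_t}\,\big|\,K<\infty\big)-\nu\big\|_{\TV}\le C\delta(t).
\end{equation}
To obtain \eqref{eq:main}, it remains to keep the later layers out of the window.

\begin{proof}[Proof of \eqref{eq:main}]
List $A$ in decreasing order, and let $\ell(t)=\sum_z|z|\,\Pb(z\in\eta^0_t)$. If $z\in\eta^0_t$, then $|z|$ is at most the sum of $|v-u|$ over the arrows $u\to v$, at times $s\le t$, such that $u\in\eta^0_{s-}$ and $(v,s)\lto(z,t)$. These two conditions involve disjoint time intervals. By the Mecke formula and \eqref{eq:facts},
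\begin{equation}\label{eq:ell}
\ell(t)\le\sum_x|x|a(x)\int_0^tm(s)m(t-s)\dd s\le Cte^{-\alpha t}.
\end{equation}
For real $y$, at most $(x_k-y+z)^+$ integers $x<x_k$ satisfy $x+z\ge y$. Hence
\begin{equation}\label{eq:later}
\sum_{j>k}\E\big|\tilde\eta^j_t\cap[y,\infty)\big|
\le\sum_z(x_k-y+z)^+\,\Pb(z\in\eta^0_t)
\le\ell(t)+(x_k-y)^+m(t).
\end{equation}
In particular, $\eta^A_t$ is almost surely bounded above.

On $\{K<\infty\}$ let $M=\max\xi^K_t$. Let $O_r$ be the event that $K<\infty$ and that $\tilde\eta^j_t$ meets $[M-r,\infty)$ for some $j>K$. Since $\tilde\eta^k$ is independent of $\{K\ge k\}$,
\[
\E\big[|M-x_k|;K=k\big]\le\E\Big[\sum_{z\in\tilde\eta^k_t}|z-x_k|;K\ge k\Big]=\ell(t)\,\Pb(K\ge k).
\]
On $\{K=k\}$, condition on $\G_k$ and apply \eqref{eq:later} with $y=M-r$. Using \eqref{eq:sum} and \eqref{eq:ell}, we get
\begin{equation}\label{eq:overtake}
\begin{split}
\Pb(O_r)&\le\big(\ell(t)+rm(t)\big)\Pb(K<\infty)+m(t)\ell(t)\sum_k\Pb(K\ge k)\\
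&\le C(t+r)e^{-\alpha t}\,\Pb(K<\infty).
\end{split}
\end{equation}
On $\{K<\infty\}\setminus O_r$, the sets $\zeta^A_t$ and $\xi^K_t-M$ agree on $[-r,0]$. So \eqref{eq:main} follows from \eqref{eq:first}, \eqref{eq:overtake} and the bound $te^{-\alpha t}\le C\delta(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $q_k=\Pb(\xi^k_t\ne\emptyset\,|\,\F_{k-1})$. Replacing the coordinates one at a time, we see that the distance in question is at most
\[
\sum_{k\le n}\E\big\|\Law(\cl{\xi^k_t}\,|\,\F_{k-1})-\pi_k\big\|_{\TV}
\le\sum_{k\le n}\big(\E\|\sigma_k\|+\E|q_k-p_k|\big).
\]
Integrating the function $B\mapsto|B|$ against $\sigma_k$ shows that
\[
\Big|\E\big[|\xi^k_t|\,\big|\,\F_{k-1}\big]-\bar nq_k\Big|\le\E\big[\|\sigma_k\|\,\big|\,\F_{k-1}\big].
\]
By Lemmas~\ref{lem:mean} and~\ref{lem:cov}, it follows that
\[
\bar n\,\E|q_k-p_k|\le\E\|\sigma_k\|+C(1+t)e^{-2\alpha t}+e^{-\alpha t}\varepsilon(t).
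\]
Each term on the right is at most $Ce^{-\alpha t}\delta(t)$, by Lemma~\ref{lem:shape} and \eqref{eq:facts}.
\end{proof}

\subsection{Estimates for a single layer}\label{sec:estimates}

Throughout this subsection we write $\xi_s=\xi^k_s$ and $\eta_s=\eta^{A_{k-1}}_s$.

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
Let $\mathbf E$ denote conditional expectation given $\G_{k-1}$. Under $\mathbf E$, the trajectory $(\eta_s)_{s\le t}$ is fixed and has finitely many jumps. Call $(v,s)$ a \emph{birth} if $0<s\le t$ and $v\in\eta_s\setminus\eta_{s-}$. Between the jumps of $\eta$, the layer $\xi$ evolves as a contact process in which infections of sites of $\eta_s$ are suppressed. At a birth $(v,s)$, the site $v$ is removed from $\xi$ if it is present.

Take $f$ with $\|f\|\le1$ and $\nu f=0$, and put $g_s=P_{t-s}f$. By Proposition~\ref{prop:gap},
\[
|g_s(B)|\le\theta(s)|B|^2,\qquad\text{where }\theta(s)=e^{-\alpha(t-s)}\varepsilon(t-s).
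\]
Apply Dynkin's formula to $g_s(\xi_s)$ between consecutive jumps of $\eta$. This is legitimate because $g_s(B)$ and the jump rates grow polynomially in $|B|$, while $|\xi_s|$ is dominated by a Yule process. As $g_s$ solves the backward equation of the contact process, only the suppressed infections and the removals contribute:
\begin{align*}
\mathbf Ef(\xi_t)=g_0(\{x_k\})
&-\int_0^t\sum_{v\in\eta_s}\mathbf E\Big[\sum_{u\in\xi_s}a(v-u)\big(g_s(\xi_s\cup\{v\})-g_s(\xi_s)\big)\Big]\dd s\\
&+\sum_{\text{births }(v,s)}\mathbf E\big[g_s(\xi_{s-}\setminus\{v\})-g_s(\xi_{s-})\big].
\end{align*}
Let $w_s(u)=\E[|\tilde\eta^k_s|^2;u\in\tilde\eta^k_s]$, so that $\sum_uw_s(u)=m_3(s)$. The process $\tilde\eta^k$ contains $\xi$ and is independent of $\G_{k-1}$. Using $(|B|+1)^2\le4|B|^2$ for $B\neq\emptyset$, we obtain $|\mathbf Ef(\xi_t)|\le W$, where
\[
W=\theta(0)+5\int_0^t\theta(s)\sum_{v\in\eta_s}\sum_ua(v-u)w_s(u)\dd s
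+2\sum_{\text{births }(v,s)}\theta(s)w_s(v).
\]
For arbitrary $f$ with $\|f\|\le1$, the function $\bar f=f-(\nu f)\I_\Lambda$ satisfies $\nu\bar f=0$, $\|\bar f\|\le1+\|\nu\|$ and $\sigma_kf=\mathbf E\bar f(\xi_t)$. Hence $\|\sigma_k\|\le(1+\|\nu\|)W$.

Both $W$ and the event $\{K\ge k\}=\{\eta_t=\emptyset\}$ depend only on the trajectory $\eta$, which is a contact process. To estimate them, we may build $\eta$ on a single graphical construction. Define $\overline W\ge W$ by extending the sum over births to all arrows $u\to v$, at times $s\le t$, with $u\in\eta_{s-}$. Then $\overline W$ is increasing, and the FKG inequality gives
\[
\E[W;K\ge k]\le\E\overline W\cdot\Pb(K\ge k).
\]
Finally, by \eqref{eq:density} and \eqref{eq:facts},
\[
\E\overline W\le\theta(0)+7b\int_0^t\theta(s)m(s)m_3(s)\dd s\le Ce^{-\alpha t}\delta(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
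On a single graphical construction, $u\in\xi_t$ means that the set $\{x:(x,0)\lto(u,t)\}$ contains $x_k$ and misses $A_{k-1}$. This set has the law of $u-\eta^0_t$. Summing over $u$,
\[
\E|\xi_t|=P_t\varphi(\{0\}),\qquad\text{where }\varphi(B)=\big|(x_k+B)\setminus(A_{k-1}+B)\big|.
\]
The function $\varphi$ is translation invariant, satisfies $0\le\varphi(B)\le|B|$, and equals $1$ on singletons. By Proposition~\ref{prop:gap}, $e^{\alpha t}\E|\xi_t|$ is within $\varepsilon(t)$ of $h(\{0\})\,\nu\varphi$. On the other hand, $\E|\xi_t|=\E|\eta^{A_k}_t|-\E|\eta^{A_{k-1}}_t|$. Multiplying by $e^{\alpha t}$ and letting $t\to\infty$, we find
\[
\bar n\big(h(A_k)-h(A_{k-1})\big)=h(\{0\})\,\nu\varphi\ge h(\{0\})\,\nu(\{0\}).
\]
The first two claims follow.

Next, $\E|\xi_t|\ge\Pb(|\eta^0_t|=1)$ and $\E|\xi_t|^2\le m_2(t)$. So $\Pb(\xi_t\ne\emptyset)\ge ce^{-\alpha t}$, by Cauchy--Schwarz and \eqref{eq:facts}. In the construction of Lemma~\ref{lem:layers}, $\Pb(\xi_t\ne\emptyset\,|\,\G_{k-1})$ is a decreasing function of the trajectory $\eta$, and so is the indicator of $\{K\ge k\}$. Building $\eta$ on a single graphical construction and using the FKG inequality, we get $\Pb(K=k)\ge\Pb(\xi_t\ne\emptyset)\,\Pb(K\ge k)$.
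\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
The statement concerns only the law of the layers, so we work with a single graphical construction $\omega$. Let $\Psi=\Psi(\omega)$ be any function of $(\xi^1_t,\dots,\xi^{k-1}_t)$ with $|\Psi|\le1$. It suffices to show that
\begin{equation}\label{eq:cov}
\sum_u\big|\E[\Psi;u\in\xi_t]-\Pb(u\in\xi_t)\,\E\Psi\big|\le C(1+t)e^{-2\alpha t}.
\end{equation}

Fix $u$. Take independent graphical constructions $\omega'$ and $\omega''$, and let
\[
\Cl=\{(v,s):0\le s\le t,\ (v,s)\lto(u,t)\text{ in }\omega'\}.
\]
Say that a mark is \emph{located} at $(v,s)$ if it occurs at time $s$ and is either a recovery at $v$ or an arrow into $v$. Let $\omega$ consist of the marks of $\omega'$ located in $\Cl$ and the marks of $\omega''$ located outside $\Cl$. Whether $(v,s)\in\Cl$ is decided by marks at times greater than $s$. In reversed time the choice between $\omega'$ and $\omega''$ is thus predictable, and $\omega$ is again a graphical construction. As time runs backwards, the sections of $\Cl$ change only through marks located in $\Cl$. So $\Cl$ is also the set of points connected to $(u,t)$ in $\omega$. In particular, $\{u\in\xi_t\}$ is independent of $\omega''$, and the $u$-th term of \eqref{eq:cov} equals
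\[
\big|\E[\Psi(\omega)-\Psi(\omega'');u\in\xi_t]\big|.
\]

Let $J$ be the event that some $\omega''$-open path on $[0,t]$ meets $\Cl$. If $u\in\xi_t$, no $\omega$-open path from $A_{k-1}\times\{0\}$ meets $\Cl$. A path which avoids $\Cl$ is open in $\omega$ if and only if it is open in $\omega''$. Hence $\Psi(\omega)=\Psi(\omega'')$ on $\{u\in\xi_t\}\setminus J$, and the $u$-th term is at most $2\,\Pb((x_k,0)\in\Cl,\ J)$.

The set $\Cl$ is a finite union of maximal vertical segments. Let $S$ be their number plus their total length. A path that meets $\{v\}\times[s_1,s_2]$ either passes through $(v,s_1)$ or enters $v$ by an arrow during $(s_1,s_2]$. By \eqref{eq:density} and the Mecke formula, the probability that an $\omega''$-open path on $[0,t]$ does so is at most
\[
m(s_1)m(t-s_1)+b\int_{s_1}^{s_2}m(s)m(t-s)\dd s .
\]
Therefore $\Pb(J\,|\,\omega')\le Ce^{-\alpha t}S$. By translation invariance and time reversal, the sum in \eqref{eq:cov} is at most $Ce^{-\alpha t}\,\E[S'|\eta^0_t|]$, where
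\[
S'=1+\#\{\text{births of }\eta^0\text{ in }(0,t]\}+\int_0^t|\eta^0_s|\dd s .
\]
Births occur at rate at most $b|\eta^0_s|$, and $\E|\eta^B_{t-s}|\le|B|\,m(t-s)$. The Markov property gives
\[
\E\big[S'|\eta^0_t|\big]\le m(t)+(2b+1)\int_0^tm_2(s)m(t-s)\dd s\le C(1+t)e^{-\alpha t}.\qedhere
\]
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

We work under the assumptions of Theorem~\ref{thm:edge}. The two error terms in \eqref{eq:main} have different origins. For a dense initial set, a second family may enter the window. For a sparse one, the edge relaxes no faster than a finite configuration.

\begin{lemma}\label{lem:dense}
For all $t,r\ge0$, we have $\Delta(t,r)\ge c\,(1\wedge re^{-\alpha t})-C\delta(t)$.
\end{lemma}

\begin{lemma}\label{lem:sparse}
If $\gamma<\alpha$, there is $r_0$ such that $\Delta(t,r_0)\ge ce^{-\gamma t}$ for all $t\ge0$.
\end{lemma}

\begin{proof}[End of the proof of Theorem~\ref{thm:edge}]
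The criterion for $\Delta(t,r_t)\to0$ follows from \eqref{eq:main} and Lemma~\ref{lem:dense}. The upper bound in \eqref{eq:exponent} follows from \eqref{eq:main} and $\Delta\le1$. If $(\alpha-\kappa)^+<\gamma$, the lower bound is given by Lemma~\ref{lem:dense}. Otherwise $\gamma\le\alpha-\kappa<\alpha$, and we use Lemma~\ref{lem:sparse} and the fact that $\Delta$ is non-decreasing in $r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
By monotonicity in $r$ and the bound $\delta(t)\ge ce^{-\alpha t}$, we may assume that $4\le r\le e^{\alpha t}$. Take $x_k=1-k$ for $k\ge1$, let $n=\lceil e^{\alpha t}\rceil$, and consider
\[
H=\big\{K\le n,\ |\xi^K_t|=1,\ \xi^j_t\ne\emptyset\text{ for some }j\in(K,K+r/2]\big\}.
\]
This event is determined by $\cl{\xi^1_t},\dots,\cl{\xi^{2n}_t}$. Since $p_k\ge ce^{-\alpha t}$, its probability under $\bigotimes_k\pi_k$ is at least $cre^{-\alpha t}$. By Theorem~\ref{thm:product}, $\Pb(H)\ge cre^{-\alpha t}-C\delta(t)$.

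Let $H'$ be the event that, for some $k\le n$ and $j\in(k,k+r/2]$, both $\tilde\eta^k_t$ and $\tilde\eta^j_t$ are non-empty and one of them has a point farther than $r/4$ from its initial site. By independence and Markov's inequality,
\[
\Pb(H')\le n\cdot\frac r2\cdot2m(t)\cdot\frac{4\ell(t)}r\le Cte^{-\alpha t}.
\]
Recall $O_0$ from \eqref{eq:overtake}. Outside $O_0$ we have $\max\eta^A_t=M$. On $H\setminus(H'\cup O_0)$, a later layer has a point in $[M-r,M)$. The event $U=\{(\xi^K_t-M)\cap[-r,0]=\{0\}\}$ contains $H$, and we have shown that
\[
\big\{\zeta^A_t\cap[-r,0]=\{0\}\big\}\subseteq(U\setminus H)\cup H'\cup O_0 .
\]
By \eqref{eq:first} and \eqref{eq:overtake}, this event has probability at most $\nu_r(\{0\})-cre^{-\alpha t}+C\delta(t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Represent each class in $\Lambda$ by the set whose maximum is $0$. With $\chi$ as in Lemma~\ref{lem:facts}, the measure $\chi-\chi(\Lambda)\nu$ gives non-zero mass to some $B_0$. For $r_0$ large, it then gives non-zero mass to $F=\{B:B\cap[-r_0,0]=B_0\}$. So $f=\I_F-\nu(F)\I_\Lambda$ satisfies $\nu f=0$ and $\chi f\ne0$. For each $t$, Lemma~\ref{lem:facts} provides $B$ with $|P_tf(B)|\ge c|B|^2e^{-(\alpha+\gamma)t}$. As $\Pb(\tau^B>t)\le C|B|e^{-\alpha t}$,
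\begin{equation}\label{eq:finitelower}
\big|\Pb(\zeta^B_t\in F\,|\,\tau^B>t)-\nu(F)\big|\ge ce^{-\gamma t}.
\end{equation}

To pass to infinite sets, fix $t$, $B$ and an integer $n$, and let $A=\bigcup_{j\ge0}(B-jL)$. With probability tending to one as $L\to\infty$, for each $j<n$ the process started from $B-jL$ stays within distance $L/4$ of $-jL$ up to time $t$. These $n$ processes can thus be coupled to independent ones with error $o(1)$. By the count used in \eqref{eq:later}, the probability that the other sites of $A$ have a descendant in $[-nL+L/2,\infty)$ at time $t$ is at most $\sum_{z\ge L/2}z\,\Pb(z\in\eta^0_t)=o(1)$.

Outside these exceptional events, if one of the first $n$ processes survives, the first survivor alone determines $\zeta^A_t\cap[-r_0,0]$. Letting $L\to\infty$ and then $n\to\infty$, we see that $\Pb(\zeta^A_t\cap[-r_0,0]=B_0)$ tends to $\Pb(\zeta^B_t\in F\,|\,\tau^B>t)$. The lemma follows from \eqref{eq:finitelower}.
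\end{proof}

\subsection{Poisson limit and domain of attraction}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:poisson}]
List $A$ in decreasing order, and let $K_1<K_2<\cdots$ be the indices of the non-empty layers at time $t$. Recall that $ce^{-\alpha t}\le p_k\le e^{-\alpha t}$ and $p_1+\dots+p_k=e^{-\alpha t}h(A_k)$. Apply Theorem~\ref{thm:product} with $n=\lceil Te^{\alpha t}\rceil$, where $T$ is fixed but arbitrary. By the Poisson limit for independent rare events, $(e^{-\alpha t}h(A_{K_i}),\cl{\xi^{K_i}_t})_{i\ge1}$ converges to the stated limit.

Fix $I$. It follows that $K_{i+1}-K_i>t^4$ for all $i\le I$ with probability tending to one, and that $\limsup_t\Pb(K_{I+1}>n)\to0$ as $T\to\infty$. The probability that some $\tilde\eta^k_t$ with $k\le n$ has a point farther than $t^2$ from $x_k$ is at most $n\ell(t)/t^2\to0$. By \eqref{eq:later}, the probability that some $\tilde\eta^k_t$ with $k>n$ meets $[x_n,\infty)$ is at most $\ell(t)\to0$.

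Outside the exceptional events, and for large $t$, we have $D_i=\xi^{K_i}_t$ and $|\max D_i-x_{K_i}|\le t^2$ for $i\le I$. Adding a site changes $h$ by at most $1$, so $h(A\cap[\max D_i,\infty))$ and $h(A_{K_i})$ differ by at most $t^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:domain}]
Let $y=e^{\alpha t}$. Enumerate the initial set in any way, and let $Z$ be the number of non-empty layers at time $t$. Conditionally on the initial set, Lemma~\ref{lem:mean} and the independence of the $\tilde\eta^k$ give
\[
c\,(1\wedge N/y)\le\Pb(Z\ge1\,|\,\eta_0)\le C\,(1\wedge N/y),\qquad
\Pb(Z\ge2\,|\,\eta_0)\le C\,(1\wedge N/y)^2 .
\]
For large $t$, Theorem~\ref{thm:product} with $n=\lceil y\rceil$ gives $\Pb(Z\ge2\,|\,\eta_0)\ge c$ on $\{N>y\}$.

We claim that convergence to $\nu$ is equivalent to $\Pb(Z\ge2\,|\,Z\ge1)\to0$. This condition is sufficient by \eqref{eq:first}. Conversely, assume convergence. Given $Z\ge1$, the variables $|\xi^K_t|\le|\eta^\mu_t|$ have the same limit law, so the conditional probability of $\{|\xi^K_t|\le j<|\eta^\mu_t|\}$ tends to zero for each $j$. By tightness, the same holds for $\{|\xi^K_t|<|\eta^\mu_t|\}=\{Z\ge2\}$.

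Thus convergence forces $\Pb(N>y)=o(\E[1\wedge N/y])$, which is the stated condition. In turn, that condition implies
\[
\E[(N\wedge y)^2]=2\int_0^ys\,\Pb(N>s)\dd s=o\big(y\,\E[N\wedge y]\big),
\]
and hence $\Pb(Z\ge2)=o(\Pb(Z\ge1))$.
\end{proof}

\section{Spectral gap for finite configurations}\label{sec:gap}

We now prove Proposition~\ref{prop:gap} and Lemma~\ref{lem:facts}. From Section~\ref{sec:main} we use only Subsection~\ref{sec:graphical} and Lemma~\ref{lem:layers}, which do not depend on them.

The idea of controlling the process by a power of its cardinality comes from \cite[Section~3]{AEGR}, where it serves to check the $R$-positivity criterion of Ferrari, Kesten and Mart\'inez~\cite{FKM}. We use it to bound the essential spectral radius: at a fixed time, a configuration of very large diameter essentially requires two surviving families. The principle that two connections cost more than one also underlies the mass gap of Ornstein--Zernike theory~\cite{CI}. The remaining steps are the classical Krein--Rutman argument and an $h$-transform.

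\subsection{Essential spectral radius}

Matrices of finite norm act, by right multiplication, on the Banach space of complex measures of finite norm, and $\|Q\|$ is the operator norm. Let $\|Q\|_{\mathrm{ess}}$ be the distance from $Q$ to the compact operators, and let $\rho_{\mathrm{ess}}(Q)=\lim_n\|Q^n\|_{\mathrm{ess}}^{1/n}$.

\begin{theorem*}[\cite{Nu}]
Let $Q$ be a bounded operator on a complex Banach space. Every point of its spectrum with modulus greater than $\rho_{\mathrm{ess}}(Q)$ is an eigenvalue of finite multiplicity and a pole of the resolvent.
\end{theorem*}

\begin{lemma}\label{lem:moments}
If $0<\beta\le\alpha$ and $e^{\beta t}m(t)$ is bounded, then so are $e^{\beta t}m_2(t)$ and $e^{\beta t}m_3(t)$. In particular, $m_2(t)=e^{-\alpha t+o(t)}$.
\end{lemma}

\begin{proof}
Choose $T$ with $m(T)^2<e^{-\alpha T}$. By Lemma~\ref{lem:layers}, $|\eta^B_T|$ is dominated by a sum of $|B|$ independent copies of $|\eta^0_T|$. So $\E|\eta^B_T|^q\le m(T)^q|B|^q+C|B|^{q-1}$ for $q=2,3$. By the Markov property,
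\[
m_q(t+T)\le m(T)^qm_q(t)+Cm_{q-1}(t).
\]
Since $m(T)^qe^{\beta T}<1$, iterating proves the claim, first for $q=2$ and then for $q=3$.
\end{proof}

\begin{lemma}\label{lem:ess}
The spectral radius of $P_1$ is $e^{-\alpha}$, and $\rho_{\mathrm{ess}}(P_1)\le e^{-2\alpha}$.
\end{lemma}

\begin{proof}
Minkowski's inequality gives $\E|\eta^B_t|^2\le|B|^2m_2(t)$, with equality for singletons. So $\|P_t\|=m_2(t)$, and the first claim follows from Lemma~\ref{lem:moments}.

Apply Lemma~\ref{lem:layers} to a finite set $B$, and let $Z_k=|\tilde\eta^k_t|$. Distinguishing whether or not at least two of the $Z_k$ are non-zero, we get, for every $R$,
\[
|\eta^B_t|^2\,\I\{\diam\eta^B_t>R\}
\le\sum_kZ_k^2\,\I\{\diam\tilde\eta^k_t>R\}+\sum_{j\ne k}\big(Z_jZ_k+Z_j^2Z_k\big).
\]
Only finitely many classes in $\Lambda$ have diameter at most $R$. Keeping only the corresponding columns of $P_t$ gives an operator of finite rank. By the last display, its distance to $P_t$ is at most
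\[
\E\big[|\eta^0_t|^2;\diam\eta^0_t>R\big]+2m(t)m_2(t).
\]
Letting $R\to\infty$ gives $\|P_t\|_{\mathrm{ess}}\le2m(t)m_2(t)=e^{-2\alpha t+o(t)}$.
\end{proof}

\subsection{The leading eigenvalue}

\begin{proof}[Proof of Proposition~\ref{prop:gap} and Lemma~\ref{lem:facts}]
We first check that all entries of $Q=e^{\alpha}P_1$ are positive. Let $\mathcal S$ be the set of finite sums of elements of the support of $a$. By assumption $\mathcal S-\mathcal S=\Z^d$, so every finite set has a translate inside $\mathcal S$. With positive probability, in one unit of time, any finite configuration shrinks to one site, infects a superset of such a translate, and then loses the unwanted sites.

By Lemma~\ref{lem:ess}, $Q$ has spectral radius $1$ and $\rho_{\mathrm{ess}}(Q)\le e^{-\alpha}$. For $|z|>1$, the Neumann series gives $\|(z-Q)^{-1}\|\le\|(|z|-Q)^{-1}\|$. Hence $1$ belongs to the spectrum, and it is a pole of some order $j$. The matrix $\Pi=\lim_{z\downarrow1}(z-1)^j(z-Q)^{-1}$ is non-zero and non-negative, and $Q\Pi=\Pi Q=\Pi$. Let $\nu$ be a non-zero row and $h$ a non-zero column of $\Pi$. They have finite norm and satisfy $\nu Q=\nu$ and $Qh=h$, so they are strictly positive. Normalize them by $\nu(\Lambda)=\nu h=1$.

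The stochastic matrix $Q(B,B')h(B')/h(B)$ has positive entries and the invariant probability $\nu(B)h(B)$. It is thus aperiodic and positive recurrent, and
\begin{equation}\label{eq:ergodic}
Q^n(B,B')\to h(B)\nu(B'),\qquad Q^n(B,B')\le h(B)/h(B').
\end{equation}
Its invariant measure is unique up to a factor, and its non-negative harmonic functions are constant. Since $\nu P_t$ and $P_th$ are fixed by $Q$, they are multiples of $\nu$ and $h$. Both factors equal $\nu P_th=\Pb(\tau^\nu>t)$. This function of $t$ is multiplicative and monotone, so it equals $e^{-\alpha t}$.

Let $V_t=e^{\alpha t}P_t-h\nu$. Then $V_{t+s}=V_tV_s$, $V_th=0$, and $\rho_{\mathrm{ess}}(V_1)=\rho_{\mathrm{ess}}(Q)\le e^{-\alpha}$. Suppose that $\chi V_1=z\chi$ with $\chi\ne0$ and $z\ne0$. Then $\chi h=0$, so $\chi Q^n=z^n\chi$. By \eqref{eq:ergodic} and dominated convergence, $\chi Q^n\to0$ pointwise, whence $|z|<1$. The spectral radius of $V_1$ is therefore smaller than $1$. Call it $e^{-\gamma}$, where for now $\gamma\in(0,\infty]$. The function $\varepsilon(t)=\|V_t\|$ is submultiplicative and locally bounded, so $\frac1t\log\varepsilon(t)\to-\gamma$.

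In particular $e^{\alpha t}m(t)$ is bounded, and Lemma~\ref{lem:moments} with $\beta=\alpha$ gives the first part of \eqref{eq:facts}. The second part holds because $e^{\alpha t}\Pb(|\eta^0_t|=1)\to h(\{0\})\nu(\{0\})>0$ and $\Pb(|\eta^0_t|=1)\ge e^{-(1+b)t}$.

To bound $\varepsilon$ from below, fix $t$ and let $f(B)=\I\{\diam B>R\}$. By the FKG inequality, the infections of $0$ and $x$ both survive up to time $t$ with probability at least $\Pb(\tau^0>t)^2$. Hence $\liminf_{|x|\to\infty}P_tf(\{0,x\})\ge\Pb(\tau^0>t)^2$, and
\[
4\varepsilon(t)\ge e^{\alpha t}\,\Pb(\tau^0>t)^2-4\|h\|\,\nu f .
\]
Letting $R\to\infty$ gives $\varepsilon(t)\ge ce^{-\alpha t}$. This proves that $\gamma\le\alpha$, as well as the last part of \eqref{eq:facts}.

Finally, if $\gamma<\alpha$, then $V_1$ has an eigenvalue of modulus $e^{-\gamma}$. Let $\chi$ be a corresponding eigenvector. Since $\chi h=0$, it is not a multiple of $\nu$. For bounded $f$ with $\nu f=0$, and $n=\lceil t\rceil$,
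\[
e^{-\gamma n}|\chi f|=|\chi V_{n-t}V_tf|\le\|\chi\|\cdot\sup_{s\le1}\varepsilon(s)\cdot e^{\alpha t}\|P_tf\|,
\]
which gives the last assertion of Lemma~\ref{lem:facts}.
\end{proof}

\end{document}
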